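# SAT Backdoors: Approximating Depth by Halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horn, dual Horn, and Krom formulas are classical tractable cases of satisfiability, and backdoors extend their tractability to nearby formulas. Backdoor depth, due to Mählmann, Siebertz, and Vigny (2021), is a distance measure that lets different connected components use different backdoor variables. Dreier, Ordyniak, and Szeider (2022) showed that backdoor depth into these classes has a linear-time FPT approximation. Their proof combines two kinds of obstructions in a recursive strategy.

We give a short, self-contained proof of their theorem. It uses one kind of obstruction, which we analyze by repeatedly halving a set of clauses. It also gives better bounds: on formulas of backdoor depth at most $d$, we find a backdoor of depth $2^{O(d\log d)}$ instead of $2^{2^{O(d)}}$, and the running time is still linear in the size of the formula.

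## 1 Introduction

The satisfiability problem for CNF formulas is NP-complete, but many instances become easy once a few well-chosen variables have been assigned. Williams, Gomes, and Selman [9] call a set of variables a (strong) *backdoor* into a tractable class $\mathcal C$ if each of its assignments leaves a formula in $\mathcal C$. Gaspers and Szeider [5] survey the algorithmic theory of backdoors.

An assignment may break a formula into components, and these can be solved separately. Mählmann, Siebertz, and Vigny [8] therefore introduced *backdoor depth*, where branching on a variable costs one unit and passing to a component is free. A solution is a *component backdoor tree*, and a shallow tree may involve arbitrarily many variables. They gave a fixed-parameter tractable (FPT) approximation for the class of formulas without variables.

Dreier, Ordyniak, and Szeider [3] extended this to the classes $\mathcal C_{\alpha,s}$, which include Horn, dual Horn, and Krom. Given $F$ and $d$, their algorithm runs in time $2^{2^{2^{O(d)}}}\|F\|$. It either finds a component backdoor tree of depth $2^{2^{O(d)}}$ or concludes that the backdoor depth exceeds $d$. They also studied backdoor depth for constraint satisfaction [4]. We are not aware of another proof of their theorem.

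### New Results

We reprove the theorem of [3] for all classes $\mathcal C_{\alpha,s}$, with smaller bounds.

**Main Result 1 (Theorem 6).** *Fix $\mathcal C=\mathcal C_{\alpha,s}$. Given $F$ and $d$, in time $2^{2^{O(d\log d)}}\|F\|$ one can either compute a component $\mathcal C$-backdoor tree of $F$ of depth $2^{O(d\log d)}$ or conclude that the $\mathcal C$-backdoor depth of $F$ exceeds $d$.*

The consequence drawn in [3] follows, with a better dependence on $d$.

**Main Result 2 (Corollary 7).** *Satisfiability is decidable in linear time for formulas of bounded backdoor depth into Horn, dual Horn, or Krom.*

### Approach and Techniques

We keep several ideas from [3]. One is the game between a splitter and a connector, together with the bound on clauses in Lemma 2. Another is to grow a tree by shortest paths from bad clauses, and to branch on variables at the two ends of each new path. A third is to let the connector keep either what was built before a variable was chosen or what was built after it.

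Our change is to start a fresh tree at *every* bad clause and to keep all these trees growing. Each interval of the computation then has a tree of its own, and the lower bound becomes a halving argument. Linking each new choice to all earlier ones is reminiscent of the splitter strategy of Grohe, Kreutzer, and Siebertz [6]. Each single tree grows like the greedy online Steiner tree of Imase and Waxman [7]. The proof of Theorem 6 uses no result from any of these papers.

## 2 Preliminaries

### 2.1 Satisfiability

A *clause* is a finite set of literals over distinct variables. A *formula* $F$ is a finite set of clauses, and its size is $\|F\|=\sum_{c\in F}|c|$. For a partial assignment $\tau$, we obtain $F[\tau]$ by discarding the satisfied clauses and striking the falsified literals from the others. Clauses keep their names in $F[\tau]$, and if two become equal we keep both. Merging them would affect neither membership in the classes below nor the backdoor depth. Running times refer to the word RAM.

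The *incidence graph* $G$ of $F$ joins each clause to the variables that occur in it. Components of a formula are taken with respect to its incidence graph. We say that assigning a variable *deletes* that variable and the clauses it satisfies. Let $G_\tau$ be the induced subgraph of $G$ that remains after the deletions made by $\tau$. Up to isolated variables, this is the incidence graph of $F[\tau]$.

A *position* is a component of some $G_\tau$ that contains a clause. We identify it with its vertex set and with the corresponding component of $F[\tau]$.

**(A)** *If $J$ is a position and $x\notin J$ is a variable, then some value of $x$ satisfies no clause of $J$.*

Indeed, let $J$ be a component of $G_\tau$. If $\tau$ assigns $x$, take the value $\tau(x)$. Otherwise $x$ occurs in no clause of $J$, and either value will do.

### 2.2 Base classes

Fix a nonempty set $\alpha\subseteq\{+,-\}$ and an integer $s\ge0$. A variable *$\alpha$-occurs* in a clause if it occurs there with a sign from $\alpha$. A clause is *bad* if more than $s$ variables $\alpha$-occur in it. The class $\mathcal C=\mathcal C_{\alpha,s}$ consists of the formulas without bad clauses. Horn is $\mathcal C_{\{+\},1}$, dual Horn is $\mathcal C_{\{-\},1}$, and Krom is $\mathcal C_{\{+,-\},2}$. A clause of a position $J$ is *bad in $J$* if more than $s$ variables of $J$ $\alpha$-occur in it.

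The *default value* is $1$ if $+\in\alpha$, and $0$ otherwise. For a variable $x$, put
$$K(x)=\{x\}\cup\{c\in F : x\text{ $\alpha$-occurs in }c\}.$$
The default value can only make a literal true if its sign is in $\alpha$. Hence:

**(B)** *Giving $x$ the default value deletes only vertices of $K(x)$.*

## 3 Backdoor Depth

A *component $\mathcal C$-backdoor tree* of $F$ is a rooted tree labeled with formulas. The root has label $F$, and all leaves have labels in $\mathcal C$. An inner node with label $H$ is of one of two kinds:

- a *variable node*, with children $H[x=0]$ and $H[x=1]$ for some variable $x$ of $H$;
- a *component node*, whose children are the two or more components of $H$.

The *depth* of the tree is the maximum number of variable nodes on a path from the root to a leaf. The minimum depth of such a tree is the *backdoor depth* $\mathrm{depth}_{\mathcal C}(F)$.

For lower bounds we use a version of the game of [3]. The *connector* first picks a component of $G$ as the current position. In each round, the *splitter* names an unassigned variable of $F$. The connector gives it a value and moves to a component of $G_\rho$ inside the current position, where $\rho$ is the assignment made so far. The connector *survives $d$ rounds* if the position has a bad clause at the start and after each of the first $d$ rounds.

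**Lemma 1.** *If the connector has a strategy to survive $d$ rounds, then $\mathrm{depth}_{\mathcal C}(F)>d$.*

*Proof.* Suppose there is a tree of depth at most $d$. We descend from its root, so that the current label is always a subset of $F[\rho]$ containing the clauses of the position. At a component node, go to the child that contains the position. At a variable node, let the splitter name its variable and follow the connector's value. We reach a leaf after at most $d$ rounds. Its label contains a bad clause, a contradiction. ∎

**Lemma 2** ([3]). *If more than $d+s$ variables $\alpha$-occur in some clause $c$, then $\mathrm{depth}_{\mathcal C}(F)>d$.*

*Proof.* The connector never satisfies $c$ and stays in its component. Each round removes at most one literal from $c$, so $c$ remains bad for $d$ rounds. ∎

## 4 Technical Overview

The algorithm works in phases. In phase $i$ it picks a bad clause $b_i$ in its current position $J_i$, branches on a few variables, and continues in each resulting component. We show that no branch can last for many phases unless the backdoor depth is large.

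For this, the connector follows a set of the clauses $b_i$. When the splitter names $x$, the connector looks at the position $J_m$ belonging to the median clause. If $x\notin J_m$, then by (A) some value of $x$ leaves $J_m$ untouched, and the connector keeps the later half of the clauses. If $x\in J_m$, then the algorithm did not branch on $x$ before phase $m$. The connector gives $x$ the default value and keeps the earlier half.

In both cases, many of the kept clauses must remain connected. So for each interval $[a,z]$ we build a tree inside $J_a$ that connects $b_a,\dots,b_z$. We choose the branching variables so that each variable still present after phase $z$ deletes, under its default value, at most three vertices of this tree, all of degree two.

## 5 Chain Obstructions

The following definition records one branch of the algorithm.

**Definition 3.** A *chain of length $\ell$* consists of positions $J_1\supseteq\dots\supseteq J_\ell$, clauses $b_i$ that are bad in $J_i$, and subgraphs $T_{a,i}$ of $G$ for $1\le a\le i\le\ell$, subject to two conditions.

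1. $T_{a,a}$ is the single vertex $b_a$. For $i>a$ we have $T_{a,i}=T_{a,i-1}\cup P_{a,i}$, where $P_{a,i}$ is a shortest path from $b_i$ to $T_{a,i-1}$ in the subgraph of $G$ induced by $J_{i-1}\cup T_{a,i-1}$.

2. Let $M_i$ consist of $b_i$ and the last three vertices of each path $P_{a,i}$ with $a<i$ (all its vertices, if it has fewer). Let
$$Q_i=\{x\in J_i : x\text{ is a variable and }K(x)\cap M_i\ne\emptyset\}.$$
Then $Q_i\cap J_{i+1}=\emptyset$ for all $i<\ell$.

A path as in condition 1 always exists, possibly of length zero, because $J_{i-1}$ is connected and contains both $b_i$ and the vertex $b_{i-1}$ of $T_{a,i-1}$.

**Lemma 4.** *In a chain of length $\ell$, the following hold for $1\le a\le z\le\ell$.*

- **(C1)** *$T_{a,z}$ is a tree inside $J_a$ that contains $b_a,\dots,b_z$.*
- **(C2)** *If $z<\ell$ and $x\in J_{z+1}$ is a variable, then $K(x)$ contains at most three vertices of $T_{a,z}$. Each of them has degree two in $T_{a,z}$, and none is among $b_a,\dots,b_z$.*

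*Proof.* The path $P_{a,i}$ meets $T_{a,i-1}$ only in its last vertex, and its other vertices lie in $J_{i-1}\subseteq J_a$. This gives (C1) by induction.

For (C2), call the vertices of $M_a\cup\dots\cup M_z$ *marked*. For every $i\le z$ we have $x\in J_{i+1}$, so $x\in J_i\setminus Q_i$. Thus $K(x)$ contains no marked vertex. The clauses $b_a,\dots,b_z$ and both ends of each path $P_{a,i}$ with $a<i\le z$ are marked. So an unmarked vertex of $T_{a,z}$ is an inner vertex of one of these paths and lies on no other. It therefore has degree two.

It remains to count. Suppose $K(x)$ meets $T_{a,z}$, and let $P_{a,j}$ be the first path it meets. Every vertex of $K(x)$ is equal or adjacent to $x$. Also, $x$ belongs to each of the graphs in which the paths were chosen. Hence, for $j<i\le z$, a vertex of $K(x)$ on $P_{a,i}$ would be within distance two of $T_{a,i-1}$ in the graph used for $P_{a,i}$. It would then be one of the last three vertices of this shortest path, and so be marked. Thus $K(x)$ meets only $P_{a,j}$. As $P_{a,j}$ is a shortest path, it has at most three vertices that are pairwise within distance two. ∎

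Long chains now give a lower bound on the backdoor depth.

**Lemma 5.** *If $F$ has a chain of length $(6d+2)^d$, then $\mathrm{depth}_{\mathcal C}(F)>d$.*

*Proof.* We give a strategy for the connector. After $r\le d$ rounds, the connector has a set $W$ of exactly $(6d+2)^{d-r}$ indices such that the position contains $b_i$ for all $i\in W$. Moreover, with $a=\min W$ and $z=\max W$, every variable $x$ assigned so far is of one of two kinds:

- *early*: $x\notin J_a$, and its value satisfies no clause of $J_a$;
- *late*: $J_{z+1}$ exists and contains $x$, and $x$ has the default value.

Since the positions of the chain are nested, early variables stay early and late variables stay late when $W$ shrinks.

This invariant implies that $b_i$ is bad in the current position for each $i\in W$. Indeed, more than $s$ variables of $J_i$ $\alpha$-occur in $b_i$. None of them is early, as $J_i\subseteq J_a$, and none is late, by (C2). So they are all unassigned. By Lemma 1, it suffices to maintain the invariant for $d$ rounds.

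Initially $W$ is the set of all indices, and the connector picks the component of $G$ containing $J_1$. Now suppose that the splitter names $x$ after $r<d$ rounds. Divide $W$ into its lower and upper half, and let $m$ be the least index in the upper half.

- If $x\in J_m$, give $x$ the default value and replace $W$ by its lower half. Then $x$ is late.
- If $x\notin J_m$, use (A) to give $x$ a value that satisfies no clause of $J_m$, and replace $W$ by its upper half. Then $x$ is early.

Now $|W|=(3d+1)(6d+2)^{d-r-1}$. Consider $T_{a,z}$ for the new $a=\min W$ and $z=\max W$. By (C1), the early variables delete none of its vertices. By (B) and (C2), the late variables together delete at most $3d$ of its vertices, all of degree two and none among $b_a,\dots,b_z$.

Deleting a vertex of degree at most two from a forest adds at most one component. So what remains of $T_{a,z}$ consists of at most $3d+1$ subtrees. One of them contains $b_i$ for at least $(6d+2)^{d-r-1}$ indices $i\in W$. The connector keeps exactly that many of these indices and moves to the component containing this subtree. ∎

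## 6 Winning Strategies and Algorithms

The algorithm plays the splitter's role by extending a chain for as long as it can.

**Theorem 6.** *Let $\mathcal C=\mathcal C_{\alpha,s}$. Given a formula $F$ and an integer $d\ge0$, put $N=(6d+2)^d$ and $D=2(d+s)N^2$. In time $O(2^DN^3\|F\|)$ one can either*

1. *compute a component $\mathcal C$-backdoor tree of $F$ of depth at most $D$, or*
2. *conclude that $\mathrm{depth}_{\mathcal C}(F)>d$.*

*For fixed $s$, we have $D=2^{O(d\log d)}$, and the time is $2^{2^{O(d\log d)}}\|F\|$.*

*Proof.* For $d=0$ we test whether $F\in\mathcal C$, so let $d\ge1$. By Lemma 2, we may assume that at most $d+s$ variables $\alpha$-occur in each clause.

**The algorithm.** Split $F$ into its components and call $\mathrm{Expand}(1,J)$ for each component $J$. A call $\mathrm{Expand}(i,J_i)$ has access to the chain of length $i-1$ built by its ancestors, and does the following.

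1. If no clause is bad in $J_i$, make $J_i$ a leaf and return.
2. Choose a clause $b_i$ that is bad in $J_i$, and paths $P_{a,i}$ for all $a<i$ as in Definition 3.
3. If $i=N$, halt the whole algorithm and report $\mathrm{depth}_{\mathcal C}(F)>d$.
4. Branch on the variables of $Q_i$ one after another, skipping any that no longer occur. Split each resulting formula into its components, and call $\mathrm{Expand}(i+1,J)$ for each component $J$. An empty formula becomes a leaf.

**Correctness.** The positions created in step 4 contain no variable of $Q_i$, so every branch builds a chain. A report in step 3 is therefore correct by Lemma 5. If there is no report, the algorithm builds a component $\mathcal C$-backdoor tree.

We have $|M_i|\le3i$, and each vertex lies in at most $d+s$ of the sets $K(x)$. Hence $|Q_i|\le q_i:=3i(d+s)$. The depth of the tree is at most $q_1+\dots+q_N\le D$.

**Running time.** Put $\mathrm{vol}(J)=\sum_{u\in J}(1+\deg_G u)$. We want the cost of a call to be proportional to $\mathrm{vol}(J_i)$. The paths $P_{a,i}$ may be much larger than this, so we represent them implicitly.

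Before step 4, the call computes a breadth-first search forest $B_{a,i}$ for each $a\le i$. Its roots are the vertices of $T_{a,i}$ that lie in $J_i$ or have a neighbor there. Its other vertices are the remaining vertices of $J_i$. With each vertex we store its preorder and postorder numbers and the last three vertices of its path to the root. The forests of the active calls are kept in arrays indexed by the vertices of $G$, and a call erases its own entries when it returns.

Each child call takes as $P_{a,i+1}$ the path in $B_{a,i}$ from $b_{i+1}$ to its root. It can thus read off $M_{i+1}$ directly. A vertex lies on $P_{a,i+1}$ exactly if it is $b_{i+1}$ or an ancestor of $b_{i+1}$ in $B_{a,i}$, and the stored numbers decide this in constant time.

It follows that membership in $T_{a,i}$ can be tested in time $O(N)$. So one scan of the adjacency lists of $J_i$ finds the roots of $B_{a,i}$ and their edges into $J_i$, and the forest is built in time $O(N\,\mathrm{vol}(J_i))$. Further scans find $b_i$ and $Q_i$. Including the branching, a call takes time $O(2^{q_i}N^2\,\mathrm{vol}(J_i))$, not counting its children.

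The components of each formula in step 4 are disjoint. So each vertex of $G$ lies in the positions of at most $2^{q_1+\dots+q_{i-1}}$ calls with index $i$. These calls therefore take total time $O(2^DN^2\|F\|)$. Summing over the $N$ indices gives the claimed bound. ∎

**Corollary 7.** *Let $\mathcal C$ be Horn, dual Horn, or Krom. The satisfiability of a formula $F$ with $\mathrm{depth}_{\mathcal C}(F)\le d$ can be decided in time $2^{2^{O(d\log d)}}\|F\|$.*

*Proof.* Theorem 6 writes down a component backdoor tree within this time, which also bounds the total size of its labels. Satisfiability is decidable in linear time for Krom formulas [1], for Horn formulas [2], and by symmetry for dual Horn formulas. This settles the leaves. A variable node is satisfiable exactly if one of its children is, and a component node exactly if all of its children are. ∎

## 7 Comparison with Other Approaches

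Mählmann et al. [8] use *obstruction trees*, which are formed by joining two separated obstructions with a path. Dreier et al. [3] retain this recursion. To separate each joining path from the rest of the formula, they add a second structure, the *separator obstruction*. (We refer to the arXiv version of their paper.) Chains make both the recursion and the separation step unnecessary. The trees of a chain can always be extended, because each new path is chosen in the preceding position and may end at a vertex that has already been deleted.

The lower bound becomes simpler for a different reason. A separator obstruction has a single tree. When the connector keeps its later paths, these hang from earlier paths that may have been damaged. The analysis in [3] therefore tracks active, intact, and broken paths and how they are attached to each other, and it loses a square root in each round. In a chain, the later half has its own tree, which early variables do not touch. The connector loses only a factor of $6d+2$ per round, which accounts for the improved depth.

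## 8 Conclusion

We have derived the linear-time FPT approximation of backdoor depth for all classes $\mathcal C_{\alpha,s}$ from one property of shortest paths (Lemma 4) and one halving argument (Lemma 5). The factor $\log d$ in the exponent arises because the connector changes trees between rounds and pays again for every late variable. We leave open whether this factor can be removed, and whether a depth polynomial in $d$ can be achieved in FPT time.
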